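\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\mt}{\otimes}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\D}{\Delta}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cls}{\operatorname{cls}}
\newtheorem{tw}{Theorem}[section]
\newtheorem{prop}[tw]{Proposition}
\newtheorem{lem}[tw]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[tw]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{All twists of the $\kappa$-Poincar\'e Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Two decompositions of a locally compact group with a common factor define two comultiplications on one $C^*$-algebra. They are shown to differ, without any further assumption, by a 2-cocycle which is a unitary multiplier. All unitary 2-cocycles on the $\kappa$-Poincar\'e Group are then classified. In space-time dimension at least four there are six cohomology classes, exactly three of them contain a multiplier, and the only twists are the $\kappa$-Poincar\'e, $\kappa$-Euclidean and $\kappa$-Galilei Groups. The action on $\kappa$-Minkowski space is proven to be continuous.
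\end{abstract}
\maketitle

\section{Introduction}

The $\kappa$-deformation of Poincar\'e symmetry was found by Lukierski, Nowicki and Ruegg \cite{LNR} as a deformed enveloping algebra. Majid and Ruegg \cite{MR} recognized it as a bicrossed product, and Zakrzewski \cite{Za} described the corresponding Hopf $*$-algebra of functions. The $C^*$-algebraic version is due to Stachura \cite{St}. It involves three subgroups of $G=SO_0(1,n+1)$: the Iwasawa factors $B=SO(n+1)$ and $C=\R^n\rtimes\R_+$, and a two-component extension $A$ of the Lorentz Group. The decomposition $G=CB$ defines the $\kappa$-Euclidean Group. The set $CA$ is only open and dense, and it defines the $\kappa$-Poincar\'e Group. The main theorem of \cite{St} says that these quantum groups have the same $C^*$-algebra and that their comultiplications are conjugate by a 2-cocycle which is a unitary multiplier.

The proof in \cite{St} follows a scheme from \cite{StAx}. It requires one decomposition to be global, and it requires two analytic conditions, which are checked by estimates specific to the example. It is suggested in \cite{St} that some of the conditions are redundant. The continuity of the action on $\kappa$-Minkowski space is left open there.

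We show that {\em the theorem holds for any two decompositions of a second countable locally compact group with a common factor}. One may then ask whether decompositions account for all twists. Our main result is that {\em for the $\kappa$-Poincar\'e Group they do}, up to ordinary scalar cocycles, and this gives a complete list. We also prove the continuity of the action.

Several ingredients are known. The quantum groups are the bicrossed products of Vaes and Vainerman \cite{VV}. Baaj, Skandalis and Vaes \cite{BSV} computed their $C^*$-algebras, and their result already shows that the algebra depends only on $G$ and $C$. The formula for the twist is Stachura's. For certain semidirect products, Bieliavsky, Gayral, Neshveyev and Tuset \cite{BGNT,BGNT2} obtained bicrossed products by twisting group von Neumann algebras. The classification is modelled on Ostrik's description of fiber functors on group-theoretical fusion categories \cite{Os}, which concerns finite groups. The passage from cocycles to actions on type I factors goes back to Wassermann \cite{Wa} and, for quantum groups, to De Commer \cite{DC}.

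The rest of the Introduction fixes notation and states the results.

\subsection{Operator algebras}
Groups are locally compact and second countable. We fix a group $G$ and a closed subgroup $C$, and put $X=C\backslash G$. A closed subgroup $A$ is {\em a complement} (of $C$) if $A\cap C=\{e\}$ and $CA$ is conull in $G$. Multiplication then identifies the Haar measure classes of $C\times A$ and $A\times C$ with that of $G$. We assume that a complement exists.

Let $\lambda,\rho$ be the regular representations on $L^2(G)$, so that $\rho_gF\rho_g^*=F(\,\cdot\,g)$ for $F\in L^\infty(G)$. Put $\theta_g=\Ad\lambda_g$. For $c\in C$ and $\xi\in L^1(C)$ put $u_c=\rho_c$ and $u(\xi)=\int\xi(c)u_c\,dc$. With $\cls$ denoting the closed linear span, define
\begin{gather*}
\sL=u(C)'',\qquad M=(L^\infty(X)\cup\sL)'',\qquad P=(L^\infty(G)\cup\sL)'',\\
\sC=\cls u(L^1(C)),\qquad \sA=\cls C_0(X)\sC .
\end{gather*}
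Thus $M=L^\infty(X)\rtimes C$, $\sC=C^*_r(C)$ and $\sA=C_0(X)\rtimes_rC$. The dual coaction $\delta:M\to M\vt\sL$ is given by $\delta(fu_c)=fu_c\mt u_c$, and its fixed point algebra is $L^\infty(X)$. Multiplier algebras are denoted by $\mathrm M(\cdot)$ and centers by $\sZ(\cdot)$.

By the commutation theorem \cite{Ta1}, $P=L^\infty(G/C)'$, and the fixed point algebras for $\theta$ are $P^C=M$ and $P^G=\sL$. If $A$ is a complement, then $L^\infty(G/A)$ and $L^\infty(G/C)$ generate $L^\infty(G)$. Therefore
\begin{equation}\label{comm}
M\cap L^\infty(G/A)'=L^\infty(X),\qquad \sL\cap L^\infty(G/A)'=\C .
\end{equation}
A bounded measurable operator-valued function $F$ on $X$ defines an operator $[F(y)]_y$, with $L^\infty(X)$ in the last leg. Note that $(1\mt u_c)[F(y)]_y=[F(yc)]_y(1\mt u_c)$.

\subsection{Quantum groups related to decompositions}
Let $A$ be a complement and let $X_A$ be its image in $X$. Define a Borel map $\sigma_A:X\to A$ by $\sigma_A(Ca)=a$, and $\sigma_A=e$ outside $X_A$. It identifies $L^\infty(A)$ with $L^\infty(X)$. For $y,yc\in X_A$ put
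$$\om_A(y,c)=\sigma_A(y)\,c\,\sigma_A(yc)^{-1}\in C .$$
Let $Y_A\in L^\infty(G)\vt\sL$ be the function $ac\mapsto u_c^*$, where $a\in A$ and $c\in C$. Put
$$Z_A=[\rho_{\sigma_A(y)}]_y,\qquad V_A=Z_AY_A,\qquad \beta_A(p)=V_A(p\mt1)V_A^*\quad(p\in P).$$
Since $Y_A(u_c\mt1)Y_A^*=u_c\mt u_c$, we get
\begin{equation}\label{beta}
\beta_A(F)=[F(\,\cdot\,\sigma_A(y))]_y,\qquad \beta_A(u_c)=[u_{\om_A(y,c)}]_y(1\mt u_c).
\end{equation}
So $\beta_A:P\to P\vt M$ satisfies $\beta_A\theta_g=(\theta_g\mt\id)\beta_A$, and it restricts to a map $\D_A:M\to M\vt M$. On $L^\infty(A)$ this is the comultiplication of the group $A$. Moreover $(\id\mt\delta)\D_A=(\D_A\mt\id)\delta$. Dropping the index $A$, we have
\begin{equation}\label{ZY}
\begin{gathered}
(\id\mt\D)Z=Z_{12}Z_{13},\qquad(\id\mt\D)Y=Z_{13}^*Y_{12}Z_{13}Y_{13},\\
(\id\mt\D)V=V_{12}V_{13}.
\end{gathered}
\end{equation}
For the second identity, observe that $ac\,\sigma(y)^{-1}\in A\,\om(y,c^{-1})^{-1}$. Hence its right hand side takes at $ac$ the value $[u_{\om(y,c^{-1})}]_y(1\mt u_c^*)=\D(u_c^*)$. The third identity follows from the first two.

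Up to left-right conventions, $(M,\D_A)$ is the bicrossed product of $A$ and $C$. It is a locally compact quantum group \cite{VV}, and its reduced $C^*$-algebra is $\sA$ \cite[Section 3]{BSV}. In particular $\D_A$ restricts to a comultiplication on $\sA$ which satisfies the density conditions.

A {\em cocycle} for a comultiplication $\D$ is a unitary $\Om\in M\vt M$ such that
$$(\Om\mt1)(\D\mt\id)(\Om)=(1\mt\Om)(\id\mt\D)(\Om).$$
It is {\em cohomologous} to the cocycles $(w\mt w)\Om\D(w)^*$, where $w\in M$ is unitary. The {\em twist} $(M,\D_\Om)$, with $\D_\Om=\Om\D(\cdot)\Om^*$, is again a locally compact quantum group \cite{DC}. Its comultiplication is therefore ergodic \cite{KV}:
\begin{equation}\label{erg}
\D_\Om(m)=m\mt1\quad\text{or}\quad\D_\Om(m)=1\mt m\qquad\Longrightarrow\qquad m\in\C .
\end{equation}
By $H^2(A,\T)$ we denote Borel group cohomology. It does not change if identities are required only almost everywhere \cite{Mo}.

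\subsection{Results}
For two complements $A,B$, the element $\sigma_A(y)\sigma_B(y)^{-1}$ lies in $C$ for almost all $y$. Put
$$\Om_{A,B}=[u_{\sigma_A(y)\sigma_B(y)^{-1}}]_y\in\sL\vt L^\infty(X).$$

\begin{tw}\label{T1}
For any complements $A,B$ of $C$, the unitary $\Om_{A,B}$ is a multiplier of $\sC\mt\sA$, and hence of $\sA\mt\sA$. It is a cocycle for $\D_B$, and $\D_A=\Om_{A,B}\D_B(\cdot)\Om_{A,B}^*$.
\end{tw}

Consequently $\psi\,\Om_{A,B}$ is a cocycle for $\D_B$ whenever $\psi$ is a Borel $\T$-valued 2-cocycle on $A$.

Now let $n\geq1$, let $G$ be $SO_0(1,n+1)$ or $PO(p+1,q+1)$ with $p+q=n$, and let $C=\R^n\rtimes\R_+$. In Section \ref{S2} we define three complements $A_1,A_0,A_{-1}$. For $G=SO_0(1,n+1)$ they give the $\kappa$-Euclidean, $\kappa$-Galilei and $\kappa$-Poincar\'e Groups, respectively.

\begin{tw}\label{T2}
Let $G$ and $C$ be as above and let $B$ be any complement.
\begin{itemize}
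\item[a)] Every cocycle for $\D_B$ is cohomologous to some $\psi\,\Om_{A_t,B}$ with $t\in\{1,0,-1\}$. This identifies the set of cohomology classes with
$$H^2(A_1,\T)\ \sqcup\ H^2(A_0,\T)/\R_+\ \sqcup\ H^2(A_{-1},\T),$$
where $\R_+\subset C$ acts on $A_0$ by conjugation.
\item[b)] Let $G=SO_0(1,n+1)$ and $n\geq3$. There are exactly six classes. Those containing a multiplier of $\sA\mt\sA$ are exactly the three classes of the $\Om_{A_t,B}$. Every twist of $(M,\D_B)$ is isomorphic to exactly one of the three quantum groups $(M,\D_{A_t})$.
\end{itemize}
\end{tw}

Section \ref{S2} classifies the decompositions of the orthogonal groups. Theorem \ref{T1} is proven in Section \ref{S3}. Section \ref{S4} gives, for general $G$ and $C$, a sufficient condition for a cocycle to come from a decomposition, and Section \ref{S5} derives Theorem \ref{T2} from it. Section \ref{S6} deals with $\kappa$-Minkowski space. A lemma on crossed products is proven in the Appendix.

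\section{Decompositions defining the $\kappa$-groups}\label{S2}

Let $E$ be an $n$-dimensional real vector space with a non degenerate symmetric form. Let $W=\R\ell\oplus E\oplus\R\ell'$, where $\ell,\ell'$ are isotropic, orthogonal to $E$, and $\langle\ell,\ell'\rangle=1$. We write $(a\wedge b)w=\langle b,w\rangle a-\langle a,w\rangle b$ and $h=\ell\wedge\ell'$. There are two cases:
\begin{itemize}
\item $G=PO(W)=O(W)/\{\pm1\}$ and $K=O(E)$;
\item $E$ is negative definite, $G=SO_0(W)\subset PO(W)$ and $K=SO(E)$.
\end{itemize}
In both, $K$ acts irreducibly on $E$. The Lie algebra of $G$ is
$$\mathfrak g=(\ell'\wedge E)\oplus\mathfrak k\oplus\R h\oplus(\ell\wedge E),$$
and for $x,y\in E$
\begin{equation}\label{br}
[\ell\wedge x,\ell'\wedge y]=-x\wedge y-\langle x,y\rangle h .
\end{equation}

{\em The group $C$} is $E\rtimes\R_+$. Here $x\in E$ is identified with $\exp(\ell\wedge x)$, and $s\in\R_+$ with $d_s=\exp(h\log s)$. The stabilizer of the line $\R\ell$ is $Q=C\rtimes K$.

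{\em The group $A_t$}, for $t\in\R$, is the stabilizer of the pair $\pm e_t$, where $e_t=\ell'+t\ell$. Its Lie algebra is $\mathfrak a_t=\mathfrak k\oplus\big((\ell'-t\ell)\wedge E\big)$, and the common kernel of $\mathfrak a_t$ is $\R e_t$. We have $d_sA_td_s^{-1}=A_{s^2t}$.

\begin{lem}
Each $A_t$ is a complement.
\end{lem}
\begin{proof}
The space $G/A_t$ is open in $\{w\neq0:\langle w,w\rangle=2t\}/\pm$, and the subset $\langle w,\ell\rangle=0$ is null there. Any other point has a unique representative with $\langle w,\ell\rangle>0$, which is determined by its $\ell'$- and $E$-components. For $\exp(\ell\wedge x)d_se_t$ these components are $s^{-1}$ and $-s^{-1}x$. So the $C$-orbit of $\pm e_t$ is free and conull.
\end{proof}

The classical group corresponding to $(M,\D_{A_t})$ is $\mathfrak a_t^0\rtimes A_t$, where the annihilator $\mathfrak a_t^0$ is identified with $e_t\wedge W\simeq W/\R e_t$. For $G=SO_0(W)$, the groups $A_1$ and $A_{-1}$ are the groups $B$ and $A$ of \cite{St}. In this case $A_0=\R^n\rtimes SO(n)$, and $\mathfrak a_0^0\rtimes A_0$ is the Galilei Group, which explains our terminology.

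For $G=PO(W)$ we have $A_{\pm1}=O(e_{\pm1}^\perp)$, and we get the deformation along a non-isotropic vector in arbitrary signature. For instance, $A_1$ with $E$ of signature $(1,n-1)$ gives the space-like $\kappa$-Poincar\'e Group. If $E$ is indefinite, none of the decompositions $CA_t$ is global.

\begin{lem}\label{gen}
Let $G$ and $C$ be arbitrary. If $L$ is a closed subgroup and $CL$ is conull, then $CL$ contains the normalizer of $C$. If $A\subset A'$ are complements, then $A=A'$.
\end{lem}
\begin{proof}
If $q$ normalizes $C$, the conull sets $CqL=qCL$ and $CL$ intersect, so $q\in CL$. If $a'\in A'$, the sets $CAa'$ and $CA$ intersect, and $C\cap A'=\{e\}$ gives $a'\in A$.
\end{proof}

\begin{prop}\label{compl}
Let $L\subset G$ be a closed subgroup such that $CL$ is conull and $L\cap C$ is a linear subspace of $E$. Then $L\cap C=\{e\}$, and $L$ is conjugate under $C$ to exactly one of $A_1,A_0,A_{-1}$. The normalizer of $A_t$ in $C$ is trivial for $t\neq0$ and equals $\R_+$ for $t=0$.
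\end{prop}
\begin{proof}
By Sard's theorem $\mathfrak g=\mathfrak c+\mathfrak l$. By Lemma \ref{gen}, $L\cap Q$ maps onto $Q/C=K$. The subspace $L\cap C$ is therefore $K$-invariant, so it is $0$ or $E$.

Suppose it is $E$. Take a non-isotropic $x\in E$ and $\xi\in\mathfrak c$ with $\ell'\wedge x+\xi\in\mathfrak l$. By (\ref{br}), the bracket of $\ell\wedge x$ with this element equals $-\langle x,x\rangle h$ modulo $\ell\wedge E$. Hence $h\in\mathfrak l$, a contradiction. So $L$ is a complement and $L\cap Q\simeq K$.

The group $L\cap Q$ has a fixed point in the affine space $Q/(K\times\R_+)\simeq E$. For $K=SO(E)$ this follows from compactness. For $K=O(E)$, the element lying over $-1$ is central and has a unique fixed point. After conjugation by an element of $E$, the group $L\cap Q$ is thus the graph of a continuous homomorphism $K\to\R_+$. This homomorphism is trivial, because $K$ is compact or generated by reflections. So we may assume $L\cap Q=K$.

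Now $\mathfrak l$ is spanned by $\mathfrak k$ and by elements $\ell'\wedge x+r(x)h+\ell\wedge\phi(x)$, $x\in E$, with unique, and hence $K$-equivariant, linear maps $r$ and $\phi$. We have $r=0$ unless $K=SO(1)$. In that case (\ref{br}) shows that one more conjugation by an element of $E$ makes $r=0$. The bracket of the elements corresponding to $x$ and $y$ lies in
$$\mathfrak k+\big(\langle x,\phi y\rangle-\langle\phi x,y\rangle\big)h,$$
so $\phi$ is symmetric. A symmetric operator commuting with $K$ is a scalar, say $-t$. Thus $\mathfrak l=\mathfrak a_t$, and a dilation brings $t$ to $1$, $0$ or $-1$.

If $t\neq0$, then $L$ preserves $\R e_t$, so $L\subset A_t$. If $t=0$, then $L\supset\exp(\ell'\wedge E)K=A_0$. In both cases $L=A_t$ by Lemma \ref{gen}. Since $A_t$ determines the line $\R e_t$, the sign of $t$ is an invariant of conjugation, and the statement about normalizers follows as well.
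\end{proof}

\section{The $C^*$-algebra and the twist}\label{S3}

In this section $G$ and $C$ are arbitrary. The set $X\setminus X_A$ is null in $X$, and the key point is that it is also null along {\em every} orbit of $C$.

\begin{lem}\label{mean}
Let $A$ be a complement. For every $x\in X$ we have $xc\in X_A$ for almost all $c\in C$. If $\phi\in C_b(A)$ and $\tilde\phi=\phi\circ\sigma_A$, then the map $x\mapsto\tilde\phi(x\,\cdot\,)$ is continuous from $X$ to $L^1_{loc}(C)$.
\end{lem}
\begin{proof}
Let $g\in G$. The set $g^{-1}CA$ is conull, so $gca\in CA$ for almost all $(c,a)$. This condition does not depend on $a$, which proves the first statement.

Put $\Phi(g)=\sigma_A(Cg)$ and let $g_j\to g$. By continuity of translations, $\Phi(g_j\,\cdot\,)\to\Phi(g\,\cdot\,)$ locally in measure on $G$. So every subsequence has a further subsequence along which $\Phi(g_jca)\to\Phi(gca)$ for almost all $(c,a)$. But $\Phi(g'a)=\Phi(g')a$ for $g'\in CA$. By the first statement and Fubini's theorem, $\Phi(g_jc)\to\Phi(gc)$ for almost all $c$ along this subsequence. Dominated convergence ends the proof.
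\end{proof}

The next statement is close to the computation of the $C^*$-algebra in \cite{BSV}. We give a direct proof.

\begin{prop}\label{mor}
The map $\phi\mapsto\tilde\phi$ is a non degenerate $*$-homomorphism $C_0(A)\to\mathrm M(\sA)$.
\end{prop}
\begin{proof}
For a bounded Borel function $k$ on $X$ and $\xi\in C_c(C)$ we have
\begin{equation}\label{est}
\|u(\xi)k\|^2\leq\|\xi\|_1\,\sup_{x\in X}\int_C|\xi(c)|\,|k(xc)|^2\,dc .
\end{equation}
Indeed, for a unit vector $\zeta$ we have $\|\bar k\,u(\xi)^*\zeta\|\leq\int|\xi(c)|\,\|k(\,\cdot\,c)\zeta\|\,dc$, and (\ref{est}) follows from the Cauchy--Schwarz inequality.

Let $f\in C_c(X)$ and $k=f\tilde\phi$. Let $\eta_j\in C_c(C)$ be probability densities with supports shrinking to $e$, and put $k_j(x)=\int\eta_j(d)k(xd)\,dd$. By Lemma \ref{mean}, $k_j\in C_c(X)$. When (\ref{est}) is applied to $k-k_j$, only points $x$ from a fixed compact set contribute. For such $x$ the uniformly bounded functions $k(x\,\cdot\,)$ form a compact subset of $L^1_{loc}(C)$, again by Lemma \ref{mean}. On a compact set, right translations by $d\to e$ converge to the identity uniformly. Hence $u(\xi)f\tilde\phi=\lim u(\xi)k_j\in\sA$. The elements $u(\xi)f$ span a dense subspace of $\sA$, so $\sA\tilde\phi\subset\sA$. The same holds for $\bar\phi$, so $\tilde\phi\in\mathrm M(\sA)$.

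Finally, let $\phi_j\in C_c(A)$ with $0\leq\phi_j\uparrow1$. The functions
$$x\mapsto\int_C|\xi(c)|\,|f(xc)|^2\big(1-\tilde\phi_j(xc)\big)^2dc$$
are continuous and compactly supported, and they decrease to $0$. By Dini's theorem and (\ref{est}), $u(\xi)f\tilde\phi_j\to u(\xi)f$ in norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Proposition \ref{mor} gives commuting non degenerate homomorphisms of $C_0(A)$ and $C_0(B)$ into $\mathrm M(\sA)$. Together they define a non degenerate homomorphism $\pi:F\mapsto F\circ(\sigma_A,\sigma_B)$ of $C_0(A\times B)$. Almost everywhere, $(\sigma_A,\sigma_B)$ takes values in the closed set
$$R=\{(a,b)\in A\times B: ab^{-1}\in C\},$$
so $\pi$ factors through $C_0(R)$. The function $(a,b)\mapsto u_{ab^{-1}}$ is strictly continuous on $R$, so it is a unitary multiplier of $\sC\mt C_0(R)$. Its image under $\id\mt\pi$ is $\Om:=\Om_{A,B}$. Thus $\Om\in\mathrm M(\sC\mt\sA)$.

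Put $k(y)=\sigma_A(y)\sigma_B(y)^{-1}$. Then $\sigma_A(y)=k(y)\sigma_B(y)$ and $\om_A(y,c)=k(y)\om_B(y,c)k(yc)^{-1}$. By (\ref{beta}) this means that
\begin{equation}\label{conj}
\beta_A(p)=\Om\,\beta_B(p)\,\Om^*\qquad(p\in P).
\end{equation}
Both sides of the cocycle identity are functions of the third variable $z\in X$. With $c=k(z)$, their values are
$$[u_{k(y)\om_B(y,c)}]_y(1\mt u_c)\qquad\text{and}\qquad[u_{k(yc\,\sigma_B(z))}]_y(1\mt u_c).$$
They coincide. Indeed $c\,\sigma_B(z)=\sigma_A(z)$, and therefore
\begin{align*}
k(yc\,\sigma_B(z))&=\sigma_A(y)\sigma_A(z)\big(\sigma_B(yc)\sigma_B(z)\big)^{-1}\\
&=\sigma_A(y)\,c\,\sigma_B(yc)^{-1}=k(y)\om_B(y,c).\qedhere
\end{align*}
\end{proof}

\begin{re}
Let $G$ be a Lie group, let $A\cap C=\{e\}$, and let $CA$ be open and dense, as in \cite{St,StAx}. Then $A$ is a complement. Indeed, the determinant of the map $\mathfrak c\oplus\mathfrak a\ni(\xi,\eta)\mapsto\xi+\Ad(g)\eta$ is analytic in $g$ and non zero on $CA$, so its zero set is null. Any other $g$ lies in an open double coset, which must be $CA$.

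Proposition \ref{mor} gives $\sA=\cls C_c(X_A)\sA\,C_c(X_A)$, so $\sA$ is the reduced $C^*$-algebra of the groupoid $CA\cap AC$ over $A$. For $G=CB$, the unitary $\Om_{A,B}$ is the twist of \cite{St}. Thus, among the four assumptions made there, the third holds automatically, while the fourth and the equality $G=CB$ are unnecessary.
\end{re}

\begin{re}
Theorem \ref{T1} also covers the dual of the $\kappa$-Poincar\'e Group, where $A_{-1}\subset SO_0(1,n+1)$ is the common factor. Its complements include $C$ and the groups $E\rtimes\{d_s\exp(\varphi\log s):s>0\}$ with $\varphi\in\mathfrak k$. The resulting quantum groups are twists of one another by multipliers.

Here no global complement exists, because $G/A_{-1}$ is not diffeomorphic to a Lie group. This space is $\R P^{n+1}$ with a closed ball removed. For odd $n$ it is not orientable. For even $n$ it has Euler characteristic $1$ and is not contractible.
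\end{re}

\section{A closer look at arbitrary cocycles}\label{S4}

The groups $G$ and $C$ are still arbitrary. We fix a complement $B$ and write $\D=\D_B$ and $\beta=\beta_B$.

\subsection{Cocycles coming from decompositions}
For a cocycle $\psi$ on $A$ and $c\in C$, let $\psi^c(a,b)=\psi(c^{-1}ac,c^{-1}bc)$. This is a cocycle on $cAc^{-1}$. Put also $\partial\chi(a,b)=\chi(a)\chi(b)\overline{\chi(ab)}$.

\begin{prop}\label{uniq}
Let $\psi,\psi'$ be Borel cocycles on complements $A,A'$. A unitary $w\in M$ satisfies
$$\psi'\Om_{A',B}=(w\mt w)\,\psi\,\Om_{A,B}\,\D(w)^*$$
if and only if $w=\chi u_c$, where $\chi\in L^\infty(X)$, $c\in C$, $A'=cAc^{-1}$ and $\psi'=\psi^c\,\partial\chi$ almost everywhere.
\end{prop}
\begin{proof}
Denote the two cocycles by $\Om'$ and $\Om$, and suppose that $\Om'\D(w)=(w\mt w)\Om$. Their second legs are fixed by $\delta$, so applying $\id\mt\delta$ gives
$$\Om'_{12}(\D\mt\id)\delta(w)=(w\mt\delta(w))\Om_{12}.$$
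Hence $z=\delta(w)(w^*\mt1)$ satisfies $(\D_{\Om'}\mt\id)(z)=1\mt z$. By (\ref{erg}), $\delta(w)=w\mt z_0$ for a unitary $z_0\in\sL$. Since $\delta$ is a coaction, $z_0$ is group-like, so $z_0=u_c$ for some $c\in C$. Then $\chi=wu_c^*$ is fixed by $\delta$, that is, $\chi\in L^\infty(X)$.

Now let $w=\chi u_c$ be any unitary of this form and put $A''=cAc^{-1}$. We have $\sigma_{A''}(y)=c\,\sigma_A(yc)c^{-1}$, so (\ref{beta}) and (\ref{conj}) give
$$(w\mt w)\,\psi\,\Om_{A,B}\,\D(w)^*=\psi^c\,\partial\chi\;\Om_{A'',B}.$$
If this equals $\psi'\Om_{A',B}$, then $\Om_{A',A''}\in L^\infty(X\times X)$, so $\sigma_{A'}=\sigma_{A''}$ almost everywhere. Then $A'\cap A''$ is a complement, and $A'=A''$ by Lemma \ref{gen}. The proposition follows.
\end{proof}

\subsection{The action of $G$ defined by a cocycle}
Let $\Om$ be any cocycle for $\D$. Put $H=L^2(G)\mt\ell^2$ and $U=(\Om V_B)_{21}\mt1\in M\vt B(H)$. The cocycle identity and (\ref{ZY}) give
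$$(\id\mt\D)(\Om V_B)=\Om_{23}^*(\Om V_B)_{12}(\Om V_B)_{13},$$
that is,
\begin{equation}\label{U}
(\D\mt\id)U=\Om_{12}^*U_{13}U_{23}.
\end{equation}
Define a von Neumann algebra
$$N_\Om=\{x\in P\vt B(H):(\beta\mt\id)(x)=U_{23}^*x_{13}U_{23}\}.$$
It is invariant under $\theta_g\mt\id$, so it carries an action of the whole group $G$. We denote this action by $\theta$ again.

\begin{lem}\label{typeI}
The crossed product $N_\Om\rtimes C$ is a type I factor.
\end{lem}
\begin{proof}
We have $N_\Om^C=N_\Om\cap(M\vt B(H))$. By (\ref{U}), an element $x\in M\vt B(H)$ lies in $N_\Om$ if and only if $x'=UxU^*$ satisfies $(\D_\Om\mt\id)(x')=x'_{13}$. So (\ref{erg}) gives $N_\Om^C=U^*(1\mt B(H))U$.

The algebra $N_\Om$ contains $L^\infty(G/B)\mt1$, which is a $C$-equivariant copy of $L^\infty(C)$. Let $\rho^C$ be the right regular representation of $C$. The function $c\mapsto\rho^C_c$ defines a unitary in $N_\Om\vt B(L^2(C))$, and conjugation by it carries $\theta\mt\id$ to $\theta\mt\Ad\rho^C$. The fixed point algebra of the latter action is $N_\Om\rtimes C$. Thus $N_\Om\rtimes C\simeq N_\Om^C\vt B(L^2(C))$.
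\end{proof}

\begin{prop}\label{crit}
Suppose that there is a $G$-equivariant isomorphism $j:L^\infty(G/A)\to\sZ(N_\Om)$, where $A$ is a complement. Then $\Om$ is cohomologous to $\psi\,\Om_{A,B}$ for some Borel cocycle $\psi$ on $A$.
\end{prop}
\begin{proof}
{\em Step 1. There is a unitary $v\in\sL\vt B(H)$ with $j(f)=v(f\mt1)v^*$ for all $f$.}

The image of $j$ commutes with $L^\infty(G/C)\mt1$. These two algebras have a joint spectral measure $\mathsf p$ on $G/A\times G/C$, which is covariant for $\lambda\mt1$. We claim that $\mathsf p$ is absolutely continuous with respect to the product measure class.

Let $f\in L^\infty(G/A)$ and $F\in L^\infty(G/C)$. Conjugation by $U_{23}^*$ carries the pair $j(f)_{13}$, $F\mt1\mt1$ to the pair $(\beta\mt\id)(j(f))$, $F\mt1\mt1$. Consider the map
$$\Theta(g,cb)=(gb,\,gc^{-1}),\qquad g\in G,\ c\in C,\ b\in B.$$
It is a measure class automorphism of $G\times G$, being the composition of $(g,cb)\mapsto(gc^{-1},cb)$ and $(g,g')\mapsto(gg',g)$. By (\ref{beta}), for $F'\in L^\infty(G)$ the operator $\beta(F')$ is multiplication by $F'(gb)$. For $d\in C$, the operator $\beta(u_d)$ is induced by the transformation $(g,cb)\mapsto(g\,\om_B(Cb,d),cbd)$, which $\Theta$ turns into $(g_1,g_2)\mapsto(g_1d,g_2)$. Also $F(g)=F(gc^{-1})$. So the unitary induced by $\Theta$ carries $\beta(p)$ to $p\mt1$ for all $p\in P$, and $F\mt1$ to $1\mt F$. Our pair is therefore unitarily equivalent to $j(f)_{13}$, $1\mt F\mt1$, by a unitary independent of $f$ and $F$. These operators act on different legs, which proves the claim.

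The orbit $\{(gA,gC):g\in G\}$ is free, and it is conull because $AC$ is. So $(\mathsf p,\lambda\mt1)$ is a system of imprimitivity based on $G$. It has infinite multiplicity, since it commutes with $B(\ell^2)\subset N_\Om$. By the Stone--von Neumann--Mackey theorem it is equivalent to the standard system $(L^\infty(G)\mt1,\lambda\mt1)$ on $L^2(G)\mt H$. The intertwining unitary $v$ carries $f\mt1$ to $j(f)$ and commutes with $\lambda(G)\mt1$ and $L^\infty(G/C)\mt1$. Hence $v\in\sL\vt B(H)$.

\smallskip
{\em Step 2. Passing to $\D_A$.} Write $\Xi=\Om_{A,B}$ and put
$$T=v_{13}^*U_{23}(\D\mt\id)(v)\in\sL\vt M\vt B(H).$$
An element $x\in P\vt B(H)$ lies in $v^*N_\Om v$ if and only if $(\beta\mt\id)(x)=T^*x_{13}T$. By (\ref{conj}) this is equivalent to
$$(\beta_A\mt\id)(x)=(T\Xi_{12}^*)^*\,x_{13}\,(T\Xi_{12}^*).$$
Take $x=f\mt1$ with $f\in L^\infty(G/A)$. As $\beta_A(f)=f\mt1$, the unitary $T\Xi_{12}^*$ commutes with $f\mt1\mt1$. Its first leg lies in $\sL$, so (\ref{comm}) gives $T=S_{23}\Xi_{12}$ for a unitary $S\in M\vt B(H)$. Thus
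\begin{equation}\label{newN}
v^*N_\Om v=\{x\in P\vt B(H):(\beta_A\mt\id)(x)=S_{23}^*x_{13}S_{23}\}.
\end{equation}
From (\ref{U}) and coassociativity we get
$$(\id\mt\D\mt\id)(T)=\Om_{23}^*\,T_{124}\,(\D\mt\id\mt\id)(T).$$
Substituting $T=S_{23}\Xi_{12}$ and using the cocycle identity for $\Xi$, we obtain $(\D\mt\id)S=\Om_{12}^*S_{13}S_{23}\Xi_{12}$. Equivalently,
\begin{equation}\label{S}
(\D_A\mt\id)S=(\Xi\Om^*)_{12}S_{13}S_{23}.
\end{equation}

\smallskip
{\em Step 3. The cocycle $\psi$.} For $m\in B(H)$ put $\gamma(m)=S^*(1\mt m)S$. By (\ref{S}),
$$(\D_A\mt\id)\gamma(m)=S_{23}^*\gamma(m)_{13}S_{23}=(\id\mt\gamma)\gamma(m).$$
So $\gamma(m)$ belongs to the algebra (\ref{newN}), whose center is $L^\infty(G/A)\mt1$. By (\ref{comm}), $\gamma(m)\in L^\infty(A)\vt B(H)$. This means that $\gamma$ is an action of the group $A$ on $B(H)$. It is implemented by a Borel projective representation $\pi$, which we view as an element of $L^\infty(A)\vt B(H)$:
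$$\gamma(m)=\pi^*(1\mt m)\pi,\qquad\pi(a)\pi(b)=\psi(a,b)\pi(ab).$$
The unitary $S\pi^*$ commutes with $1\mt B(H)$, so $S=(w\mt1)\pi$ for a unitary $w\in M$. Now (\ref{S}) reads $\D_A(w)\bar\psi=\Xi\Om^*(w\mt w)$. Since $\D_A(w)=\Xi\D(w)\Xi^*$, this says that $\Om=(w\mt w)\,\psi\,\Xi\,\D(w)^*$.
\end{proof}

\section{Twists of the $\kappa$-Poincar\'e Group}\label{S5}

We return to the groups of Section \ref{S2}. Note that $\Om_{A,B}\Om_{B,B'}=\Om_{A,B'}$. By Theorem \ref{T1}, the map $\Om\mapsto\Om\,\Om_{B,B'}$ is a bijection from the cocycles for $\D_B$ onto those for $\D_{B'}$. It preserves the twisted comultiplication, the relation of being cohomologous, and the property of being a multiplier. So $B$ may be chosen freely.

\subsection{Proof of Theorem \ref{T2} a)}
Let $\Om$ be a cocycle. By Lemma \ref{typeI} and Proposition \ref{app} of the Appendix, $\sZ(N_\Om)$ is $C$-equivariantly isomorphic to $L^\infty(C/E_0)$ for a linear subspace $E_0\subset E$. By Lemma \ref{point}, it is $G$-equivariantly isomorphic to $L^\infty(G/L)$, where $CL$ is conull and $L\cap C=E_0$. By Proposition \ref{compl} we may take $L=A_t$ with $t\in\{1,0,-1\}$. Proposition \ref{crit} shows that $\Om$ is cohomologous to some $\psi\,\Om_{A_t,B}$. Propositions \ref{uniq} and \ref{compl} give the stated identifications between these cocycles, and show that there are no others. \qed

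\subsection{Proof of Theorem \ref{T2} b)}
Now $G=SO_0(1,n+1)$, $K=SO(n)$ and $n\geq3$. Let $\widetilde G$ be the double cover of $G$.

\smallskip
{\em Six classes.} The identity components of the groups $A_t$ are $SO(n+1)$, $\R^n\rtimes SO(n)$ and $SO_0(1,n)$. They are perfect, their fundamental group is $\Z_2$, and their Lie algebras have no non trivial central extensions. So each of them has $H^2(\,\cdot\,,\T)=\Z_2$ \cite{Ba}.

The group $A_{-1}$ has two components. Suppose that a central extension of $A_{-1}$ by $\T$ splits over the identity component. The splitting is unique, so its image is normal. The quotient is a central extension of $\Z_2$ by $\T$, which splits. Hence restriction to the identity component is injective on $H^2$.

Finally, $\widetilde G$ defines a class on each $A_t$ which is non trivial already on $K$. Thus $H^2(A_t,\T)=\Z_2$ for all $t$, and part a) gives six classes. Below, $\psi$ denotes a $\pm1$-valued cocycle on $A=A_t$ defined by a Borel section of $\widetilde G\to G$.

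\smallskip
{\em Three quantum groups.} Cohomologous cocycles give isomorphic twists. We show that the twist of $\D_A$ by $\psi$ is isomorphic to $\D_A$. The group $C$ is simply connected, so we may regard it as a subgroup of $\widetilde G$. Let $\tilde\sigma$ be the lift of $\sigma=\sigma_A$ given by the section, and write $\om=\om_A$. Define signs $\epsilon$ by
$$\tilde\sigma(y)\,c=\epsilon(y,c)\,\om(y,c)\,\tilde\sigma(yc).$$
Then $\epsilon(y,cc')=\epsilon(y,c)\epsilon(yc,c')$. So the formula $\vartheta(fu_c)=f\,\epsilon(\,\cdot\,,c)u_c$ defines an automorphism of $M$. Computing $\tilde\sigma(x)\tilde\sigma(y)c$ in two ways gives
$$\psi(x,y)\,\epsilon(x\sigma(y),c)=\epsilon(x,\om(y,c))\,\epsilon(y,c)\,\psi(x\om(y,c),yc).$$
By (\ref{beta}) this is the identity $\psi\,\D_A(\vartheta(m))\,\psi^*=(\vartheta\mt\vartheta)\D_A(m)$ for $m=u_c$. For $m\in L^\infty(X)$ the identity is obvious. So $\vartheta$ is the required isomorphism.

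Apply Proposition \ref{uniq} with $A=A'=B$ and trivial scalar cocycles. It shows that the group-like unitaries for $\D_A$ are the elements $\chi u_c$, where $\chi$ is a character of $A$ and $c\in C$ normalizes $A$. They form the trivial group for $A_1$, the group $\R_+$ for $A_0$, and the group $\Z_2$ for $A_{-1}$. So the three quantum groups are pairwise non isomorphic.

\smallskip
{\em Multipliers.} By Theorem \ref{T1} it remains to show that $\Om^0=\psi\,\Om_{A,B}$ is not cohomologous to a multiplier. Take $B=A_1$, so that $X=B$, and write $\D=\D_B$. Suppose that $\Om=(w\mt w)\Om^0\D(w)^*$ lies in $\mathrm M(\sA\mt\sA)$.

Each $m\in K$ is a $C$-fixed point of $X$, and $C$ is amenable. So there is a character $\varepsilon_m$ of $\sA$ with $\varepsilon_m(f)=f(m)$ and $\varepsilon_m(u_c)=1$. By (\ref{beta}), $(\id\mt\varepsilon_m)\D$ is the restriction of the automorphism $r_m=\Ad\rho_m$ of $M$. Moreover $(\varepsilon_m\mt\varepsilon_{m'})\D=\varepsilon_{mm'}$ and $(\id\mt r_m)\D=\D r_m$. Put
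$$z_m=(\id\mt\varepsilon_m)\Om,\qquad\nu(m,m')=(\varepsilon_m\mt\varepsilon_{m'})\Om .$$
The function $\nu$ is continuous. Applying the characters to the cocycle identity gives
\begin{equation}\label{z}
\Om\,\D(z_m)=(1\mt z_m)(\id\mt r_m)(\Om),\qquad z_m\,r_m(z_{m'})=\nu(m,m')\,z_{mm'}.
\end{equation}
Since $K\subset A\cap B$, we have $(\id\mt r_m)\Om_{A,B}=\Om_{A,B}$. The cocycle identity for $\psi$ then shows that the functions $\psi(\,\cdot\,,m)\in L^\infty(A)$ satisfy (\ref{z}) with $\Om^0,\psi$ in place of $\Om,\nu$. Therefore the unitaries $z'_m=w\,\psi(\,\cdot\,,m)\,r_m(w)^*$ satisfy (\ref{z}) with the given $\Om$ and with $\psi$ in place of $\nu$.

The first equation in (\ref{z}) gives $\D_\Om(z'_mz_m^*)=1\mt z'_mz_m^*$. By (\ref{erg}), $z'_mz_m^*$ is a scalar, and it is a Borel function of $m$. So $\psi|_K$ is cohomologous to the continuous cocycle $\nu$. The extension of $SO(n)$ by $\T$ defined by $\nu$ is homeomorphic to $SO(n)\times\T$, with fundamental group $\Z_2\times\Z$. The extension defined by $\psi$ is $Spin^c(n)$, with fundamental group $\Z$. This is a contradiction. \qed

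\begin{re}
The special form of $G$ and $C$ enters the proof of part a) only through Propositions \ref{compl} and \ref{app}. We do not claim a classification for other pairs. In particular, the classification of all cocycles on the dual of the $\kappa$-Poincar\'e Group is not addressed here.
\end{re}

\section{Quantum $\kappa$-Minkowski space}\label{S6}

In \cite{St}, $\kappa$-Minkowski space is the algebra $C^*(C)=\sC$. The proposed action of the $\kappa$-Poincar\'e Group on it is $\Om_{A,B}\D_B(\cdot)\Om_{A,B}^*$ restricted to $\sC$, that is, $\D_A|_{\sC}$. Its continuity holds for every decomposition.

\begin{tw}
For arbitrary $G$ and $C$ and any complement $A$,
$$\cls\,\D_A(\sC)(1\mt\sA)=\sC\mt\sA .$$
Thus $\D_A$ restricts to a continuous action $\sC\to\mathrm M(\sC\mt\sA)$ of $(\sA,\D_A)$.
\end{tw}
\begin{proof}
We drop the index $A$. Let $\sK$ denote the compact operators on $L^2(G)$. Below, $\mu$ runs over $B(L^2(G))_*$ and is applied to the first leg. We have $\sC=\cls\{(\mu\mt\id)Y\}$, $Y\in\mathrm M(\sK\mt\sC)$ and $Z\in\mathrm M(\sK\mt C_0(A))$. By Proposition \ref{mor}, $V=ZY\in\mathrm M(\sK\mt\sA)$. Since $Z$ commutes with $1\mt C_0(A)$ and $\sA=\cls C_0(A)\sA$, we also have
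$$\cls\,(\sK\mt1)Z^*(1\mt\sA)=\cls\,(\sK\mt C_0(A))Z^*(1\mt\sA)=\sK\mt\sA .$$
Using (\ref{ZY}), and moving compact operators in and out of $\mu$, we get
\begin{align*}
\cls\,\D(\sC)(1\mt\sA)
&=\cls\,(\mu\mt\id\mt\id)\big(Z_{13}^*Y_{12}V_{13}(\sK\mt1\mt\sA)\big)\\
&=\cls\,(\mu\mt\id\mt\id)\big(Z_{13}^*Y_{12}(\sK\mt1\mt\sA)\big)\\
&=\cls\,(\mu\mt\id\mt\id)\big((\sK\mt1\mt1)Z_{13}^*(1\mt1\mt\sA)Y_{12}\big)\\
&=\cls\,(\mu\mt\id\mt\id)\big((\sK\mt1\mt\sA)Y_{12}\big)=\sC\mt\sA .
\end{align*}
It follows that $\D$ maps $\sC$ non degenerately into $\mathrm M(\sC\mt\sA)$. Injectivity and the coaction identity are inherited from $\D$.
\end{proof}

\section{Appendix}

All von Neumann algebras here have separable preduals. We use two standard results from \cite[Chapter X]{Ta2}. The first is Takesaki duality. The second is the imprimitivity theorem: if the center of a $C$-algebra $N$ contains an equivariant unital copy of $L^\infty(C/D)$, then $N$ is induced from a $D$-algebra $N_0$, and $N\rtimes C\simeq(N_0\rtimes D)\vt B(L^2(C/D))$.

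\begin{lem}\label{point}
Let a group $\Gamma$ act on an abelian von Neumann algebra $\sZ$. Suppose that $\sZ\simeq L^\infty(D/D_0)$ equivariantly for closed subgroups $D_0\subset D\subset\Gamma$. Then $\sZ\simeq L^\infty(\Gamma/L)$ equivariantly for $\Gamma$, where $L$ is a closed subgroup, $DL$ is conull and $L\cap D=D_0$.
\end{lem}
\begin{proof}
Realize $\sZ$ on a standard Borel $\Gamma$-space \cite{Ma}. By uniqueness of point realizations, this space has a conull $D$-orbit isomorphic to $D/D_0$. Take for $L$ the stabilizer of the point corresponding to $D_0$.
\end{proof}

\begin{lem}\label{vect}
Let a vector group $F$ act on $N$, and suppose that $N\rtimes F$ is a type I factor. Then $\sZ(N)\simeq L^\infty(F/F_0)$ equivariantly, for an even-dimensional linear subspace $F_0$.
\end{lem}
\begin{proof}
The dual action on $N\rtimes F$ is implemented by a projective representation of $\hat F$. Its multiplier may be taken to be $e^{i\varpi}$ for an alternating form $\varpi$. By duality,
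$$N\vt B(L^2(F))\simeq(N\rtimes F)\rtimes\hat F\simeq(N\rtimes F)\vt W^*(\hat F,e^{-i\varpi}),$$
and on the right hand side $F$ acts only on the twisted group algebra, by the dual action. The center of that algebra is the group algebra of $\ker\varpi$. So we can take for $F_0$ the annihilator of $\ker\varpi$, whose dimension is the rank of $\varpi$.
\end{proof}

\begin{prop}\label{app}
Let $C=E\rtimes\R_+$ act on $N$, and suppose that $N\rtimes C$ is a type I factor. Then $\sZ(N)\simeq L^\infty(C/E_0)$ equivariantly, for a linear subspace $E_0\subset E$.
\end{prop}
\begin{proof}
Put $N_1=N\rtimes E$, so that $N\rtimes C=N_1\rtimes\R_+$. Lemma \ref{vect} for the one-dimensional group $\R_+$ gives $\sZ(N_1)\simeq L^\infty(\R_+)$. The action of $\R_+$ and the dual action of $\hat E$ combine to an action on $N_1$ of $\Gamma=\hat E\rtimes\R_+$, the group of maps $\xi\mapsto s\xi+\xi_0$ of $\hat E$. By Lemma \ref{point}, $\sZ(N_1)\simeq L^\infty(\Gamma/L)$, where $L\cap\R_+$ is trivial and the orbit $L\cdot0$ is conull in $\hat E$.

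We claim that $L=\hat E$. Suppose that $L$ contains a map with $s\neq1$. The closed subgroup $L_0=L\cap\hat E$ is then invariant under a contraction, so it is a linear subspace. It is proper, since otherwise $L\cap\R_+$ would be non trivial. The abelian group $L/L_0$ acts on $\hat E/L_0$ and contains a map with a unique fixed point, so the whole group fixes that point. The image of $L\cdot0$ in $\hat E/L_0$ thus lies in a half-line, which contradicts $L\cdot0$ being conull. Hence $L\subset\hat E$. Being conull in $\hat E$, the subgroup $L$ equals $\hat E$.

So the dual action is trivial on $\sZ(N_1)$, which gives $\sZ(N_1)\subset\sZ(N)^E$. Therefore $\sZ(N)$ contains an equivariant copy of $L^\infty(C/E)$. By the imprimitivity theorem, $N$ is induced from an $E$-algebra $N_0$, and $N_0\rtimes E$ is a type I factor. Lemma \ref{vect} gives $\sZ(N_0)\simeq L^\infty(E/E_0)$. Inducing to $C$, we get $\sZ(N)\simeq L^\infty(C/E_0)$.
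\end{proof}

\end{document}
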